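\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{property}[theorem]{Property}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\MM}{\widetilde{M}}
\newcommand{\FF}{\widetilde{\mathcal{F}}}

\begin{document}

\title[Leafwise quasigeodesic foliations without Anosov flows]{Leafwise Quasigeodesic Foliations Without Anosov Flows and the Failure of the Funnel Property}
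\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37C10, 37D20, 57R30, 53C23.}
\keywords{Quasigeodesics, subfoliations, Anosov flows.}

\begin{abstract}
We construct closed $3$-manifolds which carry leafwise quasigeodesic foliations, both with and without the funnel property, and which carry no Anosov or pseudo-Anosov flow. We also show that every failure of the funnel property comes from an attractor and a repeller separated by incompressible tori. In particular the property always holds in geometric $3$-manifolds, and an Anosov flow in an orientable manifold fails it for some super foliation exactly when the flow is not transitive. If the super foliation is minimal, the quasigeodesics straighten to a topological Anosov flow.
\end{abstract}
\maketitle

\section{Introduction}

This article asks how much of the theory of Anosov flows in dimension $3$ can be recovered from one geometric feature of their flow lines.

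Let $\F$ be a two dimensional foliation of a closed $3$-manifold $M$ with Gromov hyperbolic leaves. Let $\G$ be a one dimensional foliation whose leaves lie in leaves of $\F$. We call $\G$ a \emph{subfoliation} of the \emph{super foliation} $\F$. It is \emph{leafwise quasigeodesic} if its leaves lift to quasigeodesics in the universal covers of the leaves of $\F$. A leaf of $\F$ is a \emph{funnel leaf} if these quasigeodesics have an ideal point in common, and $\G$ has the \emph{funnel property} if every leaf is a funnel leaf. The model is an Anosov flow inside its weak stable or weak unstable foliation.

Barthelm\'e, Fenley and Potrie \cite{BFP} used these notions to produce Anosov flows from partially hyperbolic diffeomorphisms. Later work \cite{FP,BaFP} gives conditions under which the intersection of two transverse foliations is leafwise quasigeodesic or Anosov. For a single super foliation, Chanda and Fenley \cite{CF} proved that the funnel property can fail. In their examples $\G$ is still the orbit foliation of an Anosov flow, namely a non transitive one whose basic sets all have dimension two. So the question which motivates \cite{CF}, whether leafwise quasigeodesic behavior forces Anosov dynamics, is not settled by those examples. We answer it negatively, even at the level of the manifold.

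\begin{theorem}\label{main}
There are infinitely many closed orientable $3$-manifolds $M$ with the following properties.
\begin{enumerate}
\item $M$ has a smooth flow whose orbits form a leafwise quasigeodesic foliation without the funnel property.
\item $M$ has a smooth flow whose orbits form a leafwise quasigeodesic foliation with the funnel property.
\item $M$ has no pseudo-Anosov flow. In particular it has no smooth or topological Anosov flow.
\end{enumerate}
\end{theorem}

The introduction of \cite{CF} asserts, with a reference to \cite{BFP}, that an orientable leafwise quasigeodesic foliation with the funnel property is a topological Anosov flow. By (2) and (3), this needs a further hypothesis when there is only one super foliation. Theorem \ref{minimal} below supplies one.

Next we describe all the examples without the funnel property. If $\G$ is oriented, let $\A$ be the union of the leaves of $\F$ in which the lifted flow lines have a common backward ideal point. Define $\R$ in the same way with forward ideal points.

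\begin{theorem}\label{structure}
Let $\G$ be an oriented leafwise quasigeodesic subfoliation of $\F$ in a closed orientable $3$-manifold $M$. Then either $M=\A$, or $M=\R$, or the funnel property fails and the following hold.
\begin{enumerate}
\item $\A$ is a nonempty attractor, $\R$ is a nonempty repeller, and they are disjoint.
\item There is a finite union $T$ of disjoint tori with a one dimensional foliation $f$, and a homeomorphism $T\times\RR\to M\setminus(\A\cup\R)$ which extends the inclusion of $T=T\times\{0\}$ and takes $f\times\RR$ to $\F$.
\item The tori are incompressible, and the fundamental group of each component of $M\setminus T$ has exponential growth.
\end{enumerate}
\end{theorem}

Here an attractor is an asymptotically stable compact invariant set, not necessarily transitive. Item (2) says that the form of the super foliations built in \cite{CF} is the only possible one.

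\begin{corollary}\label{geometric}
If $\pi_1(M)$ contains no $\ZZ^2$, or if $M$ has one of the eight Thurston geometries, then every leafwise quasigeodesic foliation in $M$ has the funnel property.
\end{corollary}

Among Anosov flows we obtain the exact range of the phenomenon found in \cite{CF}. No assumption on the basic sets is needed.

\begin{theorem}\label{anosov}
Let $\Phi$ be an Anosov flow in a closed orientable $3$-manifold. Its orbits form a leafwise quasigeodesic subfoliation without the funnel property, for some super foliation, if and only if $\Phi$ is not transitive.
\end{theorem}

Finally, the super foliations in Theorem \ref{main} cannot be minimal.

\begin{theorem}\label{minimal}
Let $\G$ be an oriented leafwise quasigeodesic subfoliation of a minimal foliation $\F$. Then $\G$ has the funnel property. In a Candel metric, the geodesics with the same ideal points as the leaves of $\G$ are the orbits of a topological Anosov flow, and $\F$ is one of its weak foliations.
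\end{theorem}

Here is how the examples of Theorem \ref{main} are made. Start with an attracting region carrying a hyperbolic flow and having two boundary tori. Attach a hyperbolic repeller to one torus. To the other attach a neighborhood of an invariant repelling Klein bottle. The resulting flow is not hyperbolic, but it is tangent to a foliation, and near the Klein bottle it still expands along the leaves. Quasigeodesic behavior needs nothing more. Two Seifert pieces placed next to the Klein bottle then give a parity obstruction to pseudo-Anosov flows, by way of the theorem of Barbot and Fenley on free Seifert pieces \cite{BF21}.

Several ingredients come from earlier work. Saturating a foliation of a transverse torus by the flow is the construction of \cite{CF}. Our Seifert blocks are variants of those in \cite{BL,BF13}, and we glue them using \cite{BBY}. The invariant repelling surfaces are reminiscent of the example in \cite{HHU}. That some leaves satisfy a weak form of the funnel property is \cite[Proposition 6.9]{BFP}. Anosov flows have been built from a distinguished ideal point in each leaf, under other hypotheses, in \cite{CalP,FP}. Theorem \ref{structure} is proved with a continuous leafwise harmonic function; such functions are studied in \cite{FFP}.

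We do not decide whether a hyperbolic $3$-manifold with a leafwise quasigeodesic foliation must carry an Anosov flow when $\F$ is not minimal. Also, the super foliations in Theorem \ref{main} are not transversely orientable.

\section{Preliminaries}

Throughout, $M$ is closed and connected. Foliations have $C^1$ leaves tangent to a continuous distribution. An oriented $\G$ is the orbit foliation of a continuous flow $\Phi$. We do not assume that the quasigeodesic constants are uniform.

By Candel's theorem \cite{Can} (see \cite[\S2]{FP} for this regularity), $\F$ has Gromov hyperbolic leaves if and only if it has a \emph{Candel metric}, that is, a hyperbolic structure on the leaves which varies continuously in $M$. This is the case when $\F$ has no invariant transverse measure. In the universal covers of the leaves, a Candel metric is uniformly quasi-isometric to the metric induced from $M$.

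Let $\D$ be the space of locally isometric coverings $p$ of leaves by $\HH$. It is compact in the compact open topology. The flow $\Phi$ lifts by $p$ to a flow of $\HH$ which depends continuously on $p$.

A hyperbolic leaf with a subfoliation is not compact. So Novikov's theorem and its complements apply (see \cite[\S2.1]{FP}). The universal cover $\MM$ is $\RR^3$, the leaves of the lifted foliation $\FF$ are planes which separate $\MM$, and a transversal meets each of them at most once. In particular a lifted foliation box meets a leaf in at most one plaque. Covering $M$ by finitely many boxes gives the following.

\begin{property}\label{plaque}
Points of a leaf of $\FF$ which are close in $\MM$ are uniformly close in the leaf. There is $b>0$ such that, for each compact $K\subset\MM$, a subset of a leaf with mutual leafwise distances at least $b$ has boundedly many points in each deck translate of $K$.
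\end{property}

\begin{lemma}\label{growth}
Suppose that $\F$ has Gromov hyperbolic leaves and a subfoliation. If a compact connected three dimensional submanifold $W$ contains a leaf, then the image of $\pi_1(W)$ in $\pi_1(M)$ has exponential growth. If $M$ is orientable and every component of the complement of an embedded torus contains a leaf, then the torus is incompressible.
\end{lemma}

\begin{proof}
Lift the leaf into a component $\widetilde W$ of the preimage of $W$. A leafwise ball of radius $r$ contains at least $ce^r$ points at mutual distance at least $b$. By Property \ref{plaque}, a ball of radius $O(r)$ in $\widetilde W$ meets at least $c'e^r$ translates of a compact fundamental domain. So the stabilizer of $\widetilde W$ has exponential growth.

Since $M$ is irreducible, a compressible torus bounds a solid torus or a region contained in a ball. The image of the fundamental group of such a region is cyclic, so it contains no leaf.
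\end{proof}

\noindent\textbf{Hyperbolic plugs.} A \emph{plug} is a compact $3$-manifold with a nonsingular $C^1$ vector field transverse to the boundary. It is \emph{attracting} if the field points inwards along the whole boundary, and \emph{hyperbolic} if its maximal invariant set $\Lambda$ is hyperbolic with one dimensional stable and unstable bundles. Then $W^s(\Lambda)$ cuts the entrance boundary in the \emph{entrance lamination}, and $W^u(\Lambda)$ cuts the exit boundary in the \emph{exit lamination}. For an attracting hyperbolic plug, $\Lambda$ is a union of weak unstable leaves and the entrance lamination is a foliation.

\begin{theorem}[{\cite[Proposition 1.1 and Theorem 1.10]{BBY}}]\label{bby}\
\begin{enumerate}
\item Glue exit components of one hyperbolic plug to entrance components of another, so that the exit and entrance laminations are transverse. The result is a hyperbolic plug.
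\item Every Morse--Smale foliation of the torus is, up to homeomorphism, the entrance foliation of an orientable attracting hyperbolic plug.
\end{enumerate}
\end{theorem}

Apply (2) to the suspension of a north--south diffeomorphism of the circle, and call the plug $U$. By structural stability we may take its vector field to be smooth. Its entrance foliation is a suspension, so it is transverse to a smooth fibration $f_U$ of the torus $\partial U$ by circles \cite{Sch}. We fix $U$ and $f_U$ for the rest of the article.

\section{The foliation $\F$}\label{s.foliation}

Let $E$ be a continuous plane field which contains the vector field $X$ and is invariant under its flow $\Phi$. We say that $E/X$ is \emph{expanded} over a set if there are $c,\mu>0$ such that $D\Phi_t$ multiplies norms in the line bundle $E/\RR X$ by at least $ce^{\mu t}$, at all points of the set and for all $t\ge0$. It is \emph{contracted} if it is expanded for $-X$.

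\begin{lemma}\label{trap}
Let $(V,X)$ be an attracting plug, possibly without boundary, with maximal invariant set $\Lambda$. Let $E$ be as above on $V$, with $E/X$ expanded over $\Lambda$. Then $D\Phi_{-t}|_E$ is bounded over $\Lambda$, uniformly in $t\ge0$. Every Lipschitz path tangent to $E$ which meets $\Lambda$ is contained in $\Lambda$.
\end{lemma}

\begin{proof}
By continuity, the expansion persists along orbit segments in a compact neighborhood $W$ of $\Lambda$. Suppose that $\Phi_{[-t,0]}(y)\subset W$ and $v\in E_y$. The component of $D\Phi_{-s}v$ normal to $X$ decays exponentially for $s\le t$. In unit time the coefficient of $X$ changes by at most a constant times this normal component. Summing a geometric series gives $|D\Phi_{-t}v|\le K|v|$, with $K$ independent of $y$ and $t$.

Take a path tangent to $E$, starting in $\Lambda$, of length less than $d(\Lambda,V\setminus W)/2K$. As long as its backward images stay in $W$, they stay within $d(\Lambda,V\setminus W)/2$ of $\Lambda$. So they never leave $W$, and the path lies in $\Lambda$. A general path is cut into short ones.
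\end{proof}

\begin{proposition}\label{extend}
Let $(V,X)$ be an attracting hyperbolic plug with maximal invariant set $\Lambda$. Let $f$ be a smooth foliation of $\partial V$ transverse to the entrance foliation. The forward saturations of the leaves of $f$, together with the weak unstable leaves in $\Lambda$, form a foliation of $V$. Its tangent plane field $E$ is continuous, and $E/X$ is expanded over $V$.
\end{proposition}

\begin{proof}
The set $V\setminus\Lambda$ is $\partial V\times[0,\infty)$, and there we have a $C^1$ foliation. Along $\partial V$ the planes $E$ form a compact family transverse to the weak stable foliation. Hence after a bounded time they lie in the usual invariant unstable cone field near $\Lambda$. So $E/X$ is expanded, and the distance from $E$ to the weak unstable bundle tends to zero uniformly as the time since entering $V$ tends to infinity. This time tends to infinity as a point approaches $\Lambda$. Thus $E$ is continuous.

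By Lemma \ref{trap}, a path of finite length in a leaf of $V\setminus\Lambda$ cannot converge to a point of $\Lambda$. So these leaves are complete, as are the leaves in $\Lambda$. A partition into complete surfaces tangent to a continuous plane field is a foliation: locally the surfaces are disjoint graphs over a fixed disk, one through each point of a transversal.
\end{proof}

\begin{definition}\label{adapted}
Let $X$ be a nonsingular $C^1$ vector field on $M$ whose flow preserves each leaf of $\F$, and put $E=T\F$. The pair $(X,\F)$ is \emph{adapted} if $M$ is the union, along their boundaries, of an attracting plug $M^+$ and a repelling plug $M^-$, such that $E/X$ is expanded over the maximal invariant set $\Lambda^+$ of $M^+$ and contracted over the maximal invariant set $\Lambda^-$ of $M^-$. We allow $M^-=\emptyset$.
\end{definition}

\begin{proposition}\label{nontransitive}
A non transitive Anosov flow in an orientable manifold belongs to an adapted pair with $M^+$ and $M^-$ nonempty.
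\end{proposition}

\begin{proof}
A regular level $S$ of a smooth Lyapunov function separates an attracting basic set from the other basic sets, and cuts $M$ into hyperbolic plugs $M^+$ and $M^-$ (see \cite{Bru}). The two weak foliations induce transverse line fields on the oriented surface $S$. Choose a smooth line field inside the sector swept out by turning positively from the stable to the unstable one. Apply Proposition \ref{extend} to the resulting foliation, in $(M^+,X)$ and in $(M^-,-X)$.
\end{proof}

One dimensional basic sets, which are excluded in \cite{CF}, cause no difficulty here. They lie in $\Lambda^-$, where $\F$ is the weak stable foliation.

\medskip
\noindent\textbf{The blocks $Q$ and $Q'$.} Let $\lambda>0$. On $\RR P^1\times\RR P^1\times\RR/\ZZ$, with affine coordinates $a,b$ and circle coordinate $z$, consider the smooth vector field
\[
a\,\partial_a+b\,\partial_b+2\lambda\Big(\frac{b^2}{1+b^2}-\frac{a^2}{1+a^2}\Big)\partial_z .
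\]
Its projection to the $(a,b)$ torus has a source at $(0,0)$, a sink at $(\infty,\infty)$, and saddles at $(0,\infty)$ and $(\infty,0)$. Put $a'=1/a$, $b'=1/b$, and remove the solid tori $a^2+b^2<1/4$ and $a'^2+b'^2<1/4$. What remains is a hyperbolic plug, whose maximal invariant set consists of the two closed orbits over the saddles. The functions
\[
z_0=z+\lambda\log\frac{1+a^2}{1+b^2},\qquad z_1=z+\lambda\log\frac{1+a'^2}{1+b'^2}
\]
are constant along orbits wherever they are defined, and so is $a/b$. Use the coordinates $(\theta_0,z_0)$ on the entrance torus and $(\theta_1,z_1)$ on the exit torus, where $\theta_0=\arg(a+ib)$ and $\theta_1=\arg(a'+ib')$. The entrance and exit laminations are the vertical circles $\theta_j\in\frac\pi2\ZZ$. Away from them, the passage from entrance to exit satisfies $\tan\theta_1=\cot\theta_0$ and $z_1=z_0+2\lambda\log|\tan\theta_0|$. Therefore
\[
d\theta_1=-d\theta_0,\qquad dz_1=dz_0+\frac{4\lambda}{\sin2\theta_0}\,d\theta_0 ,
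\]
and consequently
\begin{equation}\label{slope}
\Big|\frac{dz_1}{d\theta_1}\Big|\le m\quad\Longrightarrow\quad\Big|\frac{dz_0}{d\theta_0}\Big|\ge4\lambda-m .
\end{equation}

The free involution $(a,b,z)\mapsto(-a,-b,z+\frac12)$ preserves the orientation and the vector field. Let $Q$ be the quotient plug. It is Seifert fibered over an annulus with two cone points of order $2$, and
\begin{equation}\label{presentation}
\pi_1(Q)=\langle\, q_1,q_2,d,d',h \mid h\text{ central},\ q_1^2=q_2^2=h,\ q_1q_2^{-1}dd'=1\,\rangle .
\end{equation}
Here $h$ is the regular fiber, $(d,h)$ is a basis of the entrance torus and $(d',h)$ is a basis of the exit torus.

Let $Q'$ be the double cover of $Q$ given by the homomorphism to $\ZZ/2$ which is nontrivial on $q_2,d'$ and trivial on $q_1,d,h$. It has two entrance tori, one exit torus, and two singular fibers of order $2$. Call its regular fiber $h'$. The boundary tori of $Q$ and $Q'$ inherit affine structures from the coordinates $(\theta_j,z_j)$, and \eqref{slope} holds in both blocks.

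\medskip
\noindent\textbf{The blocks $\widehat N$ and $N$.} On $\widehat N=\RR^2/\ZZ^2\times[-1,1]$, with coordinates $(x,y,w)$, take the vector field $\partial_x+w\partial_w$ and the foliation by the annuli $y=\mathrm{const}$. This is a repelling plug in which $E/X$ grows by the factor $e^t$ along orbit segments of duration $t$. Let $N$ be its quotient by the involution $(x,y,w)\mapsto(x+\frac12,-y,-w)$, which preserves the vector field and the foliation. Then $N$ is the orientable $I$-bundle over the Klein bottle. Let $e_x,e_y$ be the standard basis of $\pi_1(\partial N)$. These are the fibers of the two Seifert fibrations of $N$. Conjugation by an element of $\pi_1(N)\setminus\pi_1(\partial N)$ acts by
\begin{equation}\label{klein}
e_x\mapsto e_x,\qquad e_y\mapsto-e_y .
\end{equation}

\medskip
\noindent\textbf{The manifolds $M_n$.} Let $n$ be an odd positive integer. Make the following four gluings, all specified in the coordinates above and independent of $\lambda$.
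\begin{enumerate}
\item[(a)] Glue $U$ to the exit of $Q'$, matching $f_U$ with the Seifert fibers.
\item[(b)] Glue the exit of $Q$ to one entrance of $Q'$ by an affine map such that $h'=n\,d'+(n+2)\,h$. Call this torus $T'$.
\item[(c)] Glue $N$ to the entrance $T_1$ of $Q$ by an affine map such that $e_x=d$ and $e_y=h+2d$. Let $f_1$ be the linear foliation of $T_1$ with slope $d$.
\item[(d)] On the other entrance $T_2$ of $Q'$ choose a linear foliation $f_2$ by circles which are not fibers. Glue to $T_2$ a copy $U^-$ of $U$ with the flow reversed, matching $f_U$ with $f_2$.
\end{enumerate}
The pieces are orientable and are glued along a tree. So the resulting closed manifold $M_n$ is orientable.

\begin{proposition}\label{examples}
The manifold $M_n$ has an adapted pair with $M^+$ and $M^-$ nonempty, and another with $M^-$ empty. In both, the vector field is smooth and each of $U$, $U^-$ contains a leaf of $\F$.
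\end{proposition}

\begin{proof}
The entrance foliation of $U$ is transverse to the fibers of $Q'$, with slopes bounded independently of $\lambda$. By Theorem \ref{bby}, $Q'\cup U$ is an attracting hyperbolic plug. By \eqref{slope}, its entrance foliation converges uniformly to the direction $h'$ as $\lambda\to\infty$.

Since $h'\ne\pm h$, for large $\lambda$ this foliation has uniformly bounded slopes in the exit coordinates of $Q$. The same argument shows that $V=Q\cup Q'\cup U$ is an attracting hyperbolic plug, whose entrance foliation converges to the fiber directions on $T_1$ and $T_2$. Fix $\lambda$ so large that it is transverse to $f_1$ and $f_2$.

Proposition \ref{extend} foliates $V$ starting from $f_1\cup f_2$, and foliates $U^-$ starting from $f_U$. These foliations agree along the boundaries with each other and with the foliation of $N$. With the smooth structure given by flow collars, we get a smooth vector field and a foliation $\F$ on $M_n$. Put $M^+=N\cup V$ and $M^-=U^-$. A forward orbit in $M^+$ consists of at most one arc in $N$ followed by at most one arc in $V$, and the expansion estimate holds on both. So the pair is adapted.

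For the second pair, restore the original direction of the flow in $U^-$ and insert a copy of $\widehat N$ between $T_2$ and $U^-$. Match the circles $y=\mathrm{const}$ with $f_2$ on one side and with $f_U$ on the other, keeping the gluing (d) across the product. The manifold is unchanged. Every orbit now consists of at most two arcs on which the expansion estimate holds, so $E/X$ is expanded over all of $M_n$.

In both cases the maximal invariant sets of $U$ and $U^-$ are unions of leaves.
\end{proof}

\section{Gromov hyperbolicity and quasigeodesic flow lines}

\begin{theorem}\label{qg}
Let $(X,\F)$ be an adapted pair. Then $\F$ has Gromov hyperbolic leaves and the flow lines are leafwise quasigeodesic. Moreover $\Lambda^+\subset\A$ and $\Lambda^-\subset\R$.
\end{theorem}

\begin{proof}
By Lemma \ref{trap}, the disjoint compact sets $\Lambda^\pm$ are unions of leaves. Every other orbit tends to $\Lambda^+$ in the future and to $\Lambda^-$ in the past.

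\emph{The leaves are hyperbolic.} An invariant transverse measure, multiplied by leafwise area, gives a finite measure $\nu$ on $M$. The flow transforms $\nu$ by its leafwise Jacobian, which is comparable to its norm on $E/X$. For large $s$ and $t$, the time $t$ map sends $W=\Phi_s(M^+)$ into itself with leafwise Jacobian at least $2$. So $\nu(W)\ge2\nu(W)$, and $\nu$ vanishes near $\Lambda^+$. Likewise it vanishes near $\Lambda^-$. Every orbit meets one of these neighborhoods, so $\nu=0$. Candel's theorem now applies.

\emph{Flow lines in $\Lambda^\pm$.} Choose a $C^1$ one form $\omega_0$ with $\omega_0(X)=1$. Let $\omega_t$ be the restriction of $\Phi_{-t}^*\omega_0$ to $E$ over $\Lambda^+$. The form $L_X\omega_0$ vanishes on $X$, so $\partial_t\omega_t$ decays exponentially. Hence $\omega_t$ converges uniformly to a form $\omega$ with $\omega(X)=1$.

If $B$ is a disk in a leaf of $\Lambda^+$, then
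\[
\int_{\partial B}\omega_t=\int_{\Phi_{-t}(B)}d\omega_0\longrightarrow0,
\]
because the area of $\Phi_{-t}(B)$ tends to zero. So in the universal cover of the leaf, $\omega$ is the differential of a uniformly Lipschitz function which increases at unit rate along flow lines. Therefore the flow lines in $\Lambda^+$ are uniform quasigeodesics.

By Lemma \ref{trap}, the backward images of a leafwise path in $\Lambda^+$ have bounded length. So all backward rays in a lifted leaf have the same ideal point. The same arguments apply to $\Lambda^-$ with time reversed.

\emph{The other flow lines.} For bounded $t$, the distance from $y$ to $\Phi_t(y)$ in the universal cover of the leaf is uniformly continuous in $(y,t)$. So a forward ray tending to $\Lambda^+$ has tails which are local quasigeodesics, with fixed constants, on arbitrarily large scales. By the local to global principle in $\HH$ \cite{GH}, the ray is a quasigeodesic. The same holds for the backward ray.

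Suppose that the two rays had the same ideal point. Then they would contain escaping sequences at bounded leafwise distance from each other. In the limit we would get a leaf meeting both $\Lambda^+$ and $\Lambda^-$, which is impossible. Two quasigeodesic rays with distinct ideal points form a quasigeodesic.
\end{proof}

\section{Ideal points of flow lines}\label{s.ideal}

In this section $\G$ is any oriented leafwise quasigeodesic subfoliation, and we use a Candel metric. For $p\in\D$ and $z\in\HH$, let $\eta^+(p,z)$ and $\eta^-(p,z)$ be the forward and backward ideal points of the lifted flow line through $z$. The first lemma is a leafwise analogue of Calegari's uniformity result for quasigeodesic flows \cite{CalQ}.

\begin{lemma}\label{uniform}
There is $C>0$ such that every lifted flow segment lies within distance $C$ of the geodesic segment with the same endpoints. The same holds for rays and full flow lines. The maps $\eta^\pm$ are continuous on $\D\times\HH$.
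\end{lemma}

\begin{proof}
Otherwise there are flow segments $c_j$ whose maximal distance $r_j$ from the corresponding geodesic segment $\sigma_j$ tends to infinity. Choose the coverings $p_j$ so that this maximum is attained at a fixed point $o$, and so that the point of $\sigma_j$ nearest to $o$ lies on a fixed ray $[o,\xi)$.

Then $\sigma_j$ lies in the half plane $H_j$ beyond the perpendicular to this ray at distance $r_j$ from $o$. So $d(\cdot,H_j)-r_j\le0$ on $c_j$. These functions converge to a Busemann function centered at $\xi$. The flow times from $o$ to both ends of $c_j$ tend to infinity. For a limit $p$ of the $p_j$, the full flow line through $o$ therefore lies in a horoball. This is impossible, since a quasigeodesic has two distinct ideal points.

The statement for rays and lines follows by taking limits. Now suppose that $(p_j,z_j)\to(p,z)$ and $\eta^+(p_j,z_j)\to\xi$. Then the forward ray of $(p,z)$ lies within $C$ of $[z,\xi)$, so $\xi=\eta^+(p,z)$. The argument for $\eta^-$ is the same.
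\end{proof}

Let $I^\pm(p)=\eta^\pm(p,\HH)$. These are connected subsets of the circle.

\begin{lemma}\label{arcs}
The sets $I^+(p)$ and $I^-(p)$ are disjoint and their union is dense. Their closures vary continuously with $p$ in the Hausdorff topology.
\end{lemma}

\begin{proof}
Fix $p$. For $z,z'\in\HH$, let $(\alpha,\beta)$ and $(\alpha',\beta')$ be the corresponding values of $(\eta^-,\eta^+)$ in the unit circle. The cross ratio
\[
\kappa(z,z')=\frac{(\alpha-\beta')(\alpha'-\beta)}{(\alpha-\beta)(\alpha'-\beta')}
\]
is real and continuous, and equals $1$ on the diagonal. It belongs to $(0,1)$ exactly when the two pairs are linked. This never happens, because flow lines do not cross. By connectedness $\kappa\ge1$ everywhere. In particular $\alpha\neq\beta'$, which proves disjointness.

Every point of $\HH$ is within $C$ of a geodesic with endpoints in $I^+\cup I^-$. So this union meets every open arc. Thus the closures of $I^\pm$ are arcs, possibly a point and the whole circle, whose lengths add up to $2\pi$.

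Let $p_j\to p$, and pass to a subsequence such that the closures of $I^\pm(p_j)$ converge to arcs $J^\pm$. By continuity of $\eta^\pm$ we have $J^\pm\supset I^\pm(p)$. The lengths of $J^+$ and $J^-$ also add up to $2\pi$. Hence $J^\pm$ is the closure of $I^\pm(p)$.
\end{proof}

For $x=p(z)$, define $u(x)$ to be the visual probability measure of $I^+(p)$ seen from $z$. This does not depend on $(p,z)$. By Lemma \ref{arcs}, $u\colon M\to[0,1]$ is continuous. It is harmonic along leaves, and
\[
\A=\{u=1\},\qquad \R=\{u=0\}.
\]
Since $I^+$ and $I^-$ are disjoint, the funnel leaves are exactly those in $\A\cup\R$.

In any other leaf, $I^+$ and $I^-$ are nondegenerate arcs with the same two endpoints. Call the geodesic joining these endpoints the \emph{neck}. If $s$ is the signed distance to the neck, positive on the side of $I^+$, then
\begin{equation}\label{neck}
u=\frac12+\frac1\pi\arctan(\sinh s).
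\end{equation}

\begin{proof}[Proof of Theorem \ref{structure}]
If all leaves are funnel leaves, then $M=\A$ or $M=\R$ by connectedness. Otherwise \eqref{neck} shows that $\sup u=1$ and $\inf u=0$. By compactness $\A$ and $\R$ are nonempty.

(1) Let $u(x)>1-\epsilon$, and put a lift of $x$ at the center of the disk model. By Lemma \ref{uniform}, the angle between $\eta^+(x)$ and $\eta^-(x)$ is at least some constant $\theta>0$. The arc $I^-$ contains $\eta^-(x)$ and has length less than $2\pi\epsilon$. Fix $\epsilon<\theta/4\pi$. Then $I^-$ makes an angle at least $\theta/2$ with $\eta^+(x)$.

The forward ray of $x$ stays within $C$ of the radius ending at $\eta^+(x)$. So, for $t\ge0$, the Poisson kernel of $\Phi_t(x)$ is at most $Ke^{-d_t}$ on $I^-$. Here $d_t$ is the distance in the disk from $x$ to $\Phi_t(x)$, and $K$ depends only on $C$. Integrating over $I^-$ gives
\[
1-u(\Phi_t(x))\le Ke^{-d_t}\,(1-u(x)).
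\]
As $d_t\to\infty$, the set $\A$ is asymptotically stable. Reversing time shows that $\R$ is a repeller.

(2) Let $T=\{u=\frac12\}$. This compact set is the union of the projections of the necks. The necks vary continuously by Lemma \ref{arcs}. So $T$ is a closed surface, and they define a foliation $f$ of $T$.

Map $(y,s)\in T\times\RR$ to the point at signed distance $s$ along the leafwise geodesic perpendicular to $f$ at $y$. The deck group of each leaf preserves $I^\pm$, so this is a continuous bijection onto $M\setminus(\A\cup\R)$. By \eqref{neck} it is proper. Hence it is a homeomorphism, and it takes $f\times\RR$ to $\F$. The surface $T$ is two sided and foliated, and $M$ is orientable. So the components of $T$ are tori.

(3) Each component of $M\setminus T$ contains an end of $T\times\RR$. Along that end $u$ tends to $0$ or $1$. So the component meets $\A\cup\R$, and therefore contains a leaf. Apply Lemma \ref{growth}.
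\end{proof}

\begin{proof}[Proof of Corollary \ref{geometric}]
The funnel property is unaffected by finite covers, so assume that $M$ and $\G$ are oriented. If it fails, then $\pi_1(M)$ contains $\ZZ^2$ and has exponential growth. After a further finite cover, the only geometric cases left are torus bundles with hyperbolic monodromy and circle bundles over hyperbolic surfaces.

In the first case every incompressible torus is isotopic to the fiber. Then the components of $M\setminus T$ have abelian fundamental group, which is a contradiction.

In the second case let $h$ be the class of the fiber, and take a minimal set of $\F$ in $\A$. It is an essential lamination. By Brittenham's theorem \cite{Bri}, after an isotopy of the fibration it is either a union of fibers or transverse to the fibers. If it is a union of fibers, then $h$ acts on a lifted leaf as a nontrivial isometry with bounded displacement. There is no such isometry of $\HH$.

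If it is transverse to the fibers, then a lifted leaf $L$ is a graph over the universal cover of the base. So $L$ separates $h^jy$ from $h^{-j}y$, for every $y\in\MM$ and all large $j$. The fundamental group of a component of $T$ contains a power of $h$, since a surface group contains no $\ZZ^2$. So a lift of this component meets $L$. This contradicts $T\cap\A=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{anosov}]
If $\Phi$ is not transitive, Proposition \ref{nontransitive} and Theorem \ref{qg} give a super foliation with $\A$ and $\R$ both nonempty. By Theorem \ref{structure} the funnel property fails. Conversely, if it fails for some super foliation, then $\A$ is a nonempty proper attractor. A transitive Anosov flow has a dense forward orbit, so it has no such attractor.
\end{proof}

\section{The manifolds $M_n$ have no pseudo-Anosov flows}\label{s.nopA}

By Proposition \ref{examples} and Theorem \ref{qg}, the manifold $M_n$ has a foliation by hyperbolic leaves with a subfoliation. So it is irreducible. By Lemma \ref{growth}, $\partial U$ and $\partial U^-$ are incompressible. Since $N,Q,Q'$ have incompressible boundary, $T_1$ and $T'$ are incompressible too.

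The fiber $h$ of $Q$ is different from $e_x$, $e_y$ and $h'$. Hence $Q$ is a piece of the JSJ decomposition. The block $Q'$ lies in a Seifert piece $P'$ which has fiber $h'$ and has $T'$ as a boundary torus.

Consider a pseudo-Anosov flow in the sense of \cite{BF21}, which includes topological Anosov flows. A slope on an incompressible torus is \emph{periodic} if some nontrivial element in it fixes a point of the orbit space. A Seifert piece with hyperbolic base orbifold is \emph{free} if its fiber is not periodic. We use two known results. The first is the following part of the Main Theorem of \cite{BF21}, which describes the flow in a free piece as a blow up of a finite cover of a geodesic flow.

\begin{theorem}[Barbot--Fenley]\label{free}
Let $P$ be a free Seifert piece with hyperbolic base orbifold $O$. There is a hyperbolic structure with geodesic boundary on $O$ and a finite fiberwise covering $P\to T^1O$ with the following property. On each boundary torus of $P$, the slope which covers the tangent lift of the boundary geodesic is periodic.
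\end{theorem}

\begin{theorem}[{\cite{BF13}; see \cite[\S2]{BFM}}]\label{scallop}
Suppose that $H\cong\ZZ^2$ is the group of an incompressible torus with more than one periodic slope. Then $H$ preserves a scalloped region $\Sigma$ in the orbit space. This is an open product region of the two foliations, bounded by two infinite families of pairwise nonseparated stable leaves and two such families of unstable leaves. The stabilizer of $\Sigma$ is virtually $\ZZ^2$. There are exactly two periodic slopes in $H$. Up to powers, one fixes the stable boundary leaves and the other fixes the unstable boundary leaves.
\end{theorem}

\begin{lemma}\label{twoslopes}
In the situation of Theorem \ref{scallop}:
\begin{enumerate}
\item the normalizer of $H$ preserves each periodic slope;
\item the centralizer of an element of $H$ with non periodic slope is virtually abelian.
\end{enumerate}
\end{lemma}

\begin{proof}
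Let $g\in H$ have non periodic slope. Replace it by a power which preserves each of the four boundary families. An element fixing a leaf fixes an orbit in it, so $g$ fixes no boundary leaf.

Let $\Sigma'$ be a scalloped region invariant under $g$. If it met a boundary leaf $\ell$ of $\Sigma$, it would also meet $g\ell$. The product structure of $\Sigma'$ would give a transversal meeting these two nonseparated leaves, which is impossible. Nor can $\Sigma'$ lie behind a boundary leaf, since $g$ moves that region off itself. Hence $\Sigma'\subset\Sigma$.

If $\gamma$ normalizes $H$ or commutes with $g$, this applies to $\gamma\Sigma$ and $\gamma^{-1}\Sigma$. So $\gamma\Sigma=\Sigma$. This proves (2). It also proves (1), because $\gamma$ sends stable leaves to stable leaves.
\end{proof}

In the situation of Theorem \ref{free}, let $S$ be a boundary torus of $P$. Define a homomorphism $\tau\colon\pi_1(S)\to\ZZ$ by counting the turns which the unit vector makes, along a loop, relative to the tangent of the boundary geodesic. Its kernel is the periodic slope given by the theorem. Its value on the fiber is, up to sign, the degree of the covering.

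\begin{lemma}\label{parity}
If $O$ has a cone point of order $2$, then $\tau$ is odd on the fiber. If $P=Q$, and fibers are oriented consistently on the two boundary tori, then $\tau(d)+\tau(d')=\pm1$.
\end{lemma}

\begin{proof}
Choose a lift $q\in\pi_1(P)$ of the cone point whose square is the regular fiber. In $\pi_1(T^1O)$ it is a rotation by an odd multiple of $\pi$. So the regular fiber makes an odd number of full turns.

For $P=Q$, regard $\pi_1(Q)$ as a subgroup of $\widetilde{\mathrm{PSL}}_2(\RR)$. On the boundary groups $\tau$ is the translation number, normalized to be $1$ on a generator of the center. By \eqref{presentation}, the element $c=q_1q_2^{-1}$ satisfies $q_1cq_1^{-1}=c^{-1}$. So its translation number is zero.

The elements $c,d,d'$ have product $1$, and they project to the boundary elements of a Fuchsian pair of pants group. By the Poincar\'e--Hopf formula, the sum of their translation numbers is the Euler characteristic of the pair of pants, up to sign.
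\end{proof}

\begin{theorem}\label{nopA}
The manifold $M_n$ has no pseudo-Anosov flow.
\end{theorem}

\begin{proof}
Suppose that it has one. We determine the periodic slopes on $T_1$ and $T'$ in turn.

\emph{The piece $Q$ is free.} On $T_1$ we have $h=e_y-2e_x$. The conjugation \eqref{klein} sends this slope to the different slope $e_y+2e_x$. If $h$ were periodic, both would be periodic, contradicting Lemma \ref{twoslopes}(1).

\emph{The periodic slopes on $\partial Q$.} The group $\pi_1(Q)$ centralizes $h$ and is not virtually abelian. By Lemma \ref{twoslopes}(2) and Theorem \ref{free}, each of $T_1$ and $T'$ has exactly one periodic slope, namely $\ker\tau$. Put $k=\tau(h)$, which is odd.

The periodic slope of $T_1$ is invariant under \eqref{klein}, so it is $e_x=d$ or $e_y=h+2d$. But $\tau(h+2d)$ is odd, hence nonzero. So $\tau(d)=0$. By Lemma \ref{parity}, $\varepsilon=\tau(d')$ equals $\pm1$. The periodic slope of $T'$ is therefore
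\[
s=k\,d'-\varepsilon\,h .
\]

\emph{The piece $P'$.} We have $\tau(h')=\varepsilon n+(n+2)k\ne0$. So $h'$ is not periodic, and $P'$ is free. Theorem \ref{free} applied to $P'$ gives a second homomorphism $\tau'\colon\pi_1(T')\to\ZZ$. Its kernel is periodic, so $\tau'(s)=0$. The base of $P'$ has a cone point of order $2$, so $\tau'(h')$ is odd by Lemma \ref{parity}. On the other hand
\[
h'-s=(n-k)\,d'+(n+2+\varepsilon)\,h
\]
is divisible by $2$ in $\pi_1(T')$. So $\tau'(h')=\tau'(h'-s)$ is even. This is a contradiction.
\end{proof}

\section{Minimal super foliations}\label{s.minimal}

We now prove Theorem \ref{minimal}. The sets $\A$ and $\R$ of Section \ref{s.ideal} are disjoint closed unions of leaves. By \eqref{neck}, a non funnel leaf would make both nonempty. So by minimality one of them is $M$. Reversing the flow if necessary, assume that $M=\R$.

In each lifted leaf, $I^+$ is then a single point $\xi$. The set $I^-$ is connected and dense and omits $\xi$, so it is the complement of $\xi$. Thus the geodesics in the statement are all the geodesics ending at $\xi$. Let $\Psi$ be the unit speed flow along them towards $\xi$. It is continuous by Lemma \ref{uniform}. We use the same letter for its lift to $\MM$. In upper half plane coordinates with $\xi=\infty$, it is $\Psi_t(a,b)=(a,e^tb)$. In particular $\Psi_t$ does not increase leafwise distances for $t\ge0$.

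\begin{lemma}\label{count}
There is no nondegenerate transversal $J\subset\MM$, point $x\in\MM$ and constant $B$ such that $\Psi_t(y)$ is within distance $B$ of $\Psi_{[0,2t+B]}(x)$ for all $y\in J$ and $t\ge0$.
\end{lemma}

\begin{proof}
Suppose there is. Let $K$ be a compact set with nonempty interior whose translates cover $\MM$. By minimality and compactness, every point of $K$ is at bounded leafwise distance from one of finitely many translates of $J$. So $\Psi_t(K)$ lies in a bounded neighborhood of finitely many flow segments of length $O(t)$. It therefore meets only $O(t)$ translates of $K$, as $t\to\infty$.

Now $\Psi_t(K)$ meets $\gamma K$ if and only if $\Psi_{-t}(K)$ meets $\gamma^{-1}K$. The set $\Psi_{-t}(K)$ contains a horocyclic arc of length at least $ce^t$. By Property \ref{plaque} it meets at least $c'e^t$ translates of $K$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{minimal}]
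We show that $\Psi$ is expansive. Suppose that two orbits stay $\epsilon$ close for all time after a continuous reparametrization, with $\epsilon$ small. Lift them to $\epsilon$ close orbits of points $x\in L$ and $x'\in L'$, where $L,L'$ are leaves of $\FF$.

Suppose that $L\ne L'$. For each integer $j\ge0$ take a short transversal $J_j$ from $\Psi_j(x)$ to $L'$. All the $J_j$ meet the same leaves, namely $L$, $L'$ and the leaves separating them. Given $y\in J_0$, let $y_j$ be the point of $J_j$ in the leaf of $y$. By uniform continuity and Property \ref{plaque}, $y_{j+1}$ is as close as we wish to $\Psi_1(y_j)$ in this leaf, provided $\epsilon$ is small. Writing $y_j=(a_j,b_j)$, we get
\[
\tfrac12\le\log\frac{b_{j+1}}{b_j}\le\tfrac32,\qquad |a_{j+1}-a_j|\le b_{j+1}.
\]
Summing a geometric series gives $|a_j-a_0|\le3b_j$. So $y_j$ is at bounded distance from $\Psi_{t_j}(y)$, where $t_j=\log(b_j/b_0)$. The increments of $t_j$ lie in $[\frac12,\frac32]$, and $y_j$ is close to $\Psi_j(x)$. So $J_0$ contradicts Lemma \ref{count}.

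Hence $L=L'$. By Property \ref{plaque}, the two orbits are geodesics of $L$ at bounded leafwise distance. So they coincide, and $x'=\Psi_s(x)$ with $|s|$ small. This proves expansivity.

By \cite{IM,Pat}, an expansive flow in a closed $3$-manifold has transverse weak stable and weak unstable foliations, possibly with finitely many singular closed orbits. Each leaf of $\F$ consists of forward asymptotic orbits of $\Psi$, so it lies in a weak stable leaf. Therefore the weak stable foliation is $\F$, and there are no singular orbits. That is, $\Psi$ is a topological Anosov flow.
\end{proof}

\noindent\textbf{Conclusion.} By Theorem \ref{qg}, both flows in Proposition \ref{examples} are leafwise quasigeodesic. For the first, $\A$ and $\R$ are nonempty, so the funnel property fails by Theorem \ref{structure}. For the second, $\A=M_n$, so it holds. By Theorem \ref{nopA}, $M_n$ has no pseudo-Anosov flow.

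Finally, the fibers on the two sides of the JSJ torus $T'$ have intersection number $n$. Only finitely many such numbers occur in a given manifold, so the $M_n$ represent infinitely many homeomorphism types. This completes the proof of Theorem \ref{main}. \qed

\begin{thebibliography}{BaFP}

\bibitem[BF13]{BF13} T. Barbot and S. Fenley, \emph{Pseudo-Anosov flows in toroidal manifolds}, Geom. Topol. 17 (2013).

\bibitem[BF21]{BF21} T. Barbot and S. Fenley, \emph{Free Seifert pieces of pseudo-Anosov flows}, Geom. Topol. 25 (2021); arXiv:1512.06341.

\bibitem[BaFP]{BaFP} T. Barbot, S. Fenley and R. Potrie, \emph{On transverse $\RR$-covered minimal foliations}, arXiv:2501.14489.

\bibitem[BFM]{BFM} T. Barthelm\'e, S. Fenley and K. Mann, \emph{Anosov flows with the same periodic orbits}, arXiv:2308.02098.

\bibitem[BFP]{BFP} T. Barthelm\'e, S. Fenley and R. Potrie, \emph{Collapsed Anosov flows and self orbit equivalences}, Comment. Math. Helv. 98 (2023), 771--875.

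\bibitem[BBY]{BBY} F. B\'eguin, C. Bonatti and B. Yu, \emph{Building Anosov flows on $3$-manifolds}, Geom. Topol. 21 (2017); arXiv:1408.3951.

\bibitem[BL]{BL} C. Bonatti and R. Langevin, \emph{Un exemple de flot d'Anosov transitif transverse \`a un tore et non conjugu\'e \`a une suspension}, Ergodic Theory Dynam. Systems 14 (1994).

\bibitem[Bri]{Bri} M. Brittenham, \emph{Essential laminations in Seifert-fibered spaces}, Topology 32 (1993), 61--85.

\bibitem[Bru]{Bru} M. Brunella, \emph{Separating the basic sets of a nontransitive Anosov flow}, Bull. London Math. Soc. 25 (1993).

\bibitem[Cal1]{CalP} D. Calegari, \emph{Promoting essential laminations}, Invent. Math. 166 (2006).

\bibitem[Cal2]{CalQ} D. Calegari, \emph{Universal circles for quasigeodesic flows}, Geom. Topol. 10 (2006).

\bibitem[Can]{Can} A. Candel, \emph{Uniformization of surface laminations}, Ann. Sci. \'Ecole Norm. Sup. 26 (1993).

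\bibitem[CF]{CF} A. Chanda and S. Fenley, \emph{Leafwise quasigeodesic foliations in dimension three and the funnel property}, Ergodic Theory Dynam. Systems 43 (2023); arXiv:2105.05430.

\bibitem[FFP]{FFP} S. Fenley, R. Feres and K. Parwani, \emph{Harmonic functions on $\RR$-covered foliations and group actions on the circle}, arXiv:0712.2193.

\bibitem[FP]{FP} S. Fenley and R. Potrie, \emph{Intersection of transverse foliations in $3$-manifolds: Hausdorff leafspace implies leafwise quasigeodesic}, arXiv:2310.05176.

\bibitem[GH]{GH} \'E. Ghys and P. de la Harpe (eds.), \emph{Sur les groupes hyperboliques d'apr\`es Mikhael Gromov}, Birkh\"auser, 1990.

\bibitem[HHU]{HHU} F. Rodriguez Hertz, M. A. Rodriguez Hertz and R. Ures, \emph{A non-dynamically coherent example on $\mathbb{T}^3$}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 33 (2016).

\bibitem[IM]{IM} T. Inaba and S. Matsumoto, \emph{Nonsingular expansive flows on $3$-manifolds and foliations with circle prong singularities}, Japan. J. Math. 16 (1990).

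\bibitem[Pat]{Pat} M. Paternain, \emph{Expansive flows and the fundamental group}, Bol. Soc. Brasil. Mat. 24 (1993).

\bibitem[Sch]{Sch} S. Schwartzman, \emph{Asymptotic cycles}, Ann. of Math. 66 (1957).

\end{thebibliography}
\end{document}
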